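# The nonlinear stability interval of Runge–Kutta–Chebyshev methods is only linear in the number of stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Runge–Kutta–Chebyshev (RKC) methods for gradient flows of convex functions with $L$-Lipschitz gradient. On quadratic functions, an $s$-stage method is stable for steps $h$ with $hL$ of order $s^2$. Whether this persists for general convex functions has remained open.

We show that it does not. For the first- and second-order methods, with any damping, there are smooth strongly convex functions on which an open set of initial values diverges as soon as $hL\ge Cs$. The Hessian of these functions can be taken arbitrarily close to a multiple of the identity.

We then prove that the damped first-order method is stable on every smooth convex function when $hL\le cs$, so the order $s$ is exact. In particular, Runge–Kutta–Chebyshev descent can diverge on strongly convex problems, and no fixed choice of its parameters gives an accelerated rate.

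## 1. Introduction

Chebyshev methods are a standard explicit tool for large stiff dissipative systems [van der Houwen and Sommeijer (1980), Verwer, Hundsdorfer and Sommeijer (1990), Sommeijer, Shampine and Verwer (1998), Hundsdorfer and Verwer (2003)]. With $s$ function evaluations they cover a real stability interval of length proportional to $s^2$, whereas $s$ Euler steps cover only $2s$. That is a statement about linear equations. Here we consider the gradient flow

$$\dot x=-\nabla f(x), \tag{1.1}$$

where $f$ is convex and $\nabla f$ is $L$-Lipschitz. Every linearization of (1.1) is symmetric with spectrum in $[-L,0]$, which is the situation these methods were designed for.

Eftekhari, Vandereycken, Vilmart and Zygalakis (2021) applied the first-order method to (1.1) and obtained an optimization algorithm, Runge–Kutta–Chebyshev descent (RKCD). They proved a nearly optimal rate on quadratics and, for a partitioned variant, on small perturbations of quadratics. In their experiments RKCD also outperforms Nesterov's method on general strongly convex functions, a case their theory leaves open. The same recursion is used for sampling [Pereyra, Vargas Mieles and Zygalakis (2020)] and inside implicit solvers [Almuslimani, Vilmart and Zygalakis (2026)]. The nonlinear analysis of Stillfjord and Williamson (2022) applies to essentially any Runge–Kutta method and does not exploit the long stability interval.

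The closest negative results concern the heavy-ball method with constant coefficients. Lessard, Recht and Packard (2016) found a cycle for Polyak's tuning. Goujaud, Taylor and Dieuleveut (2023) used rotating cycles to rule out acceleration for every tuning. These results do not decide our question: an RKC step has varying coefficients, and it discards its momentum after $s$ stages. Varying the coefficients can produce acceleration where constant ones cannot [Altschuler and Parrilo (2025)].

### A motivating example

The undamped two-stage method is linearly stable for $hL\le 8$. With $L=1$ and $h=6$ it reads

$$K_1=x-\tfrac32f'(x),\qquad \Phi(x)=2K_1-x-3f'(K_1).$$

On $x^2/2$ and on $x^2/4$ it multiplies $x$ by $-1/2$ and $-7/8$ respectively. Joining the two parabolas gives a different outcome.

**Lemma 1.1.** *Let $f(x)=x^2/2$ for $x\ge0$ and $f(x)=x^2/4$ for $x\le0$. Then $\Phi(\Phi(x))=\frac{35}{32}x$ for every $x$.*

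The computation is in Appendix A.1. This example leaves room for several remedies: more damping, a smoother or better conditioned $f$, or a step reduced by a constant factor. We will see that for large $s$ none of them preserves an interval of order $s^2$.

### Our contribution

- For a class of schemes containing the first- and second-order RKC methods with any damping, we prove divergence on smooth strongly convex functions once $hL\ge Cs$. These schemes can also converge to a wrong limit.
- For the first-order method with fixed positive damping, we prove stability on all smooth convex functions when $hL\le cs$. We also determine, up to constants in the exponent, the largest amplification in one step.
- We answer the question about RKCD in the negative. More generally, a first-order RKC method that converges on all functions with condition number $\kappa$ needs order $\kappa\log(1/\text{accuracy})$ gradient evaluations, as gradient descent does.

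Section 2 sets up the schemes and Section 3 states the results. Divergence is proved in Section 4 and stability in Section 5. Section 6 derives the consequences for optimization.

## 2. Preliminaries

### 2.1. Notation

For $0\le\ell\le L$, let $\mathcal F_{\ell,L}$ be the set of differentiable functions $f$ on a Euclidean space, of any finite dimension, such that $f-\frac\ell2|\cdot|^2$ is convex and $\nabla f$ is $L$-Lipschitz. We use two standard inequalities for such $f$ [Nesterov (2004)]:

$$f(y)\le f(x)+\langle\nabla f(x),y-x\rangle+\tfrac L2|y-x|^2,\qquad |\nabla f(x)|^2\le2L\,(f(x)-\inf f). \tag{2.1}$$

The Chebyshev polynomial of degree $j$ is denoted by $T_j$.

### 2.2. Setting

Fix a number of stages $s\ge2$ and a damping parameter $\eta\ge0$. Write

$$\omega_0=1+\eta/s^2=\cosh\delta,\qquad t_j=T_j(\omega_0)=\cosh(j\delta),\qquad\delta\ge0 .$$

A scheme is specified by weights $b_0,\dots,b_s$, on which we make one assumption.

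**(HC).** $0<b_jt_j\le1$ for all $j$, and $b_st_s\ge1/4$.

Put $a_j=1-b_jt_j$ and $\omega_1=1/(b_sT_s'(\omega_0))$. One step of size $h$ from $x$ has the stages $K_j=a_jx+b_jY_j$, where

$$\begin{aligned}
Y_0&=x,\qquad Y_1=\omega_0x-\omega_1h\nabla f(x),\\
Y_{j+1}&=2\omega_0Y_j-Y_{j-1}-\frac{2\omega_1h}{b_j}\big(\nabla f(K_j)-a_j\nabla f(x)\big),\qquad1\le j\le s-1 .
\end{aligned}\tag{2.2}$$

The output is $\Phi(x)=K_s$, and the numerical solution is $x_{n+1}=\Phi(x_n)$. Eliminating $Y_j$ gives the usual three-term form of the RKC methods. Throughout we write

$$\Lambda=\omega_1hL,\qquad\beta=(1+\omega_0)/\omega_1 .$$

The number $\beta$ is the classical linear stability bound. The condition $hL\le\beta$ is the same as $\Lambda\le1+\omega_0$.

### 2.3. Basic results

If $f(x)=\frac12\langle Ax,x\rangle$, then $K_j=(a_j+b_jT_j(\omega_0-\omega_1hA))x$. When $0\le A\le L$ and $hL\le\beta$, the spectrum of $\omega_0-\omega_1hA$ lies in $[-1,\omega_0]$, so

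$$\|a_j+b_jT_j(\omega_0-\omega_1hA)\|\le a_j+b_jt_j=1 . \tag{2.3}$$

Since $b_st_s\le1$, we have

$$\omega_1\ge\frac{T_s(\omega_0)}{T_s'(\omega_0)}=\frac{\sinh\delta}{s\tanh(s\delta)}\ge\frac1s\max\Big\{\sinh\delta,\frac1s\Big\}, \tag{2.4}$$

where the quotient is read as $1/s^2$ if $\delta=0$. Convexity of $T_s$ on $[1,\infty)$ gives $t_s\ge1+\eta$, and hence

$$\tanh^2(s\delta)=1-t_s^{-2}\ge\frac{\eta}{1+\eta}. \tag{2.5}$$

### 2.4. Examples

**Example 2.1 (RKC1).** The first-order method has $b_j=1/t_j$. Then $a_j=0$ and the first inequality in (2.4) is an equality. For small $\eta$ one has $\beta\approx2s^2$.

**Example 2.2 (RKC2).** The second-order method has $b_j=T_j''(\omega_0)/T_j'(\omega_0)^2$ for $j\ge2$, and $b_0=b_1=b_2=1/(4\omega_0^2)$.

To check (HC) for $j\ge2$, let $r_i=1/(\omega_0-\xi_i)$, where the $\xi_i$ are the zeros of $T_j$. Then
$$b_jt_j=1-\sum r_i^2\Big/\Big(\sum r_i\Big)^2\le1 .$$
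This expression is nondecreasing in $\omega_0$, because $(\sum r_i^2)^2\le\sum r_i\sum r_i^3$. At $\omega_0=1$ it equals $(j^2-1)/(3j^2)\ge1/4$.

## 3. Main results

### 3.1. Divergence and stability

**Theorem 3.1 (Divergence).** *For every $\varepsilon\in(0,1)$ there are constants $C_0,c>0$, depending only on $\varepsilon$, with the following property. Let (HC) hold and let*
$$C_0s\le hL\le\beta .$$
*Call $f$ admissible if $f\in C^\infty(\mathbb R^d)$ for some $d\le s$, its minimizer is $0$, and $(1-\varepsilon)L\le\nabla^2f\le L$ everywhere.*

(i) *There are an admissible $f$ and a point $z\ne0$ such that, for all $x_0$ in a neighbourhood of $z$,*
$$|x_n|\ge\tfrac12e^{cns\Lambda}|z|\ge\tfrac12e^{cnhL/s}|z|,\qquad n\ge0 .$$

(ii) *If $\eta>0$, there is an admissible $f$, quadratic outside a compact set, for which $\Phi$ has an asymptotically stable fixed point $z\neq0$.*

**Theorem 3.2 (Stability).** *Consider RKC1 and let $f\in\mathcal F_{0,L}$ be bounded below.*

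(i) *For all $h>0$ and all $x$,*
$$f(\Phi(x))-\inf f\le e^{4s\Lambda}\,(f(x)-\inf f).$$

(ii) *If $\eta>0$ and $hL\le\dfrac{\eta}{1+\eta}\cdot\dfrac s{4000}$, there is $\gamma=\gamma(s,\eta,h)>0$ such that, for all $x$,*
$$f(\Phi(x))\le f(x)-\gamma|\nabla f(x)|^2 .$$
*In particular, if $f$ is strongly convex, then $x_n$ converges to its minimizer.*

So in the range of Theorem 3.1, the worst amplification of $f-\inf f$ by one RKC1 step is $\exp(\Theta(s\Lambda))$.

### 3.2. The nonlinear stability interval and RKCD

Let $\beta_{\rm nl}$ be the largest number such that, whenever $hL<\beta_{\rm nl}$, the scheme converges to the minimizer of every strongly convex $f\in\mathcal F_{0,L}$ from every initial value.

For the class $\mathcal F_{\ell,L}$, with $\kappa=L/\ell$, RKCD is RKC1 with the parameters

$$s=\Big\lceil\sqrt{(\kappa-1)\eta/2}\,\Big\rceil,\qquad h=\frac{\omega_0-1}{\omega_1\ell}. \tag{3.1}$$

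**Corollary 3.3.** *There is an absolute constant $C$ such that the following hold.*

(i) *Every scheme satisfying (HC) has $\beta_{\rm nl}\le Cs$. For RKC1,*
$$\frac{\eta}{1+\eta}\cdot\frac s{4000}\le\beta_{\rm nl}\le Cs .$$

(ii) *If $\kappa\eta/(1+\eta)\ge C$, then RKCD diverges geometrically, from an open set of initial values, on some $C^\infty$ function in $\mathcal F_{\ell,L}$.*

(iii) *Let $\kappa\ge32$. Suppose that RKC1, with some parameters $(s,\eta,h)$, converges to the minimizer of every $f\in\mathcal F_{\ell,L}$ from every initial value. Then there is a quadratic in $\mathcal F_{\ell,L}$ with minimizer $0$ on which $|x_n|\ge e^{-CN/\kappa}|x_0|$, where $N=ns$ is the number of gradient evaluations.*

### 3.3. Outline of the proofs

For $\eta=0$, an RKC1 step consists of $s$ leapfrog steps for $\ddot x=-\nabla f(x)$, started from rest. Damping adds a friction of size at most about $\delta$ per stage.

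The scheme sees $\nabla f$ only at its stages. If these are well separated, we can prescribe a small push at each of them without losing convexity. Pushes along the velocity raise the energy at a relative rate of order $\Lambda$ per stage. This is also the mechanism behind the cycles of Goujaud, Taylor and Dieuleveut (2023).

The pushes win when $\Lambda$ is large compared with $\delta+1/s$, which means that $hL$ is large compared with $s$. The main difficulty is to keep all stages of all steps apart, although every step starts from rest. We do this by superposing many oscillations.

For Theorem 3.2 the difficulty is that the friction is very weak during the first stages. We use convexity to show that the kinetic energy cannot be concentrated there.

## 4. Divergence of the schemes

**Remark 4.1 (On constants).** In this section and in Appendix A.2, $c$, $C$ and the constants in $O(\cdot)$ are positive, depend only on $\varepsilon$, and may change between occurrences. They do not depend on $C_0$, which we enlarge finitely many times.

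### 4.1. Choice of the frequencies

By (2.4) and the hypothesis of Theorem 3.1,
$$C_0\max\{\sinh\delta,1/s\}\le\Lambda\le1+\omega_0\le2+\sinh\delta .$$
For $C_0\ge8$ this gives

$$\Lambda\le3,\qquad s\ge C_0/3,\qquad\omega_0-1\le\sinh\delta\le\Lambda/8,\qquad s\Lambda\ge C_0\max\{s\delta,1\}. \tag{4.1}$$

We can therefore define $0<\theta_-<\theta<\pi$ by

$$\omega_0-\cos\theta_-=(1-\tfrac34\varepsilon)\Lambda,\qquad\omega_0-\cos\theta=(1-\tfrac14\varepsilon)\Lambda .$$

We have $1-\cos\theta_-\ge\Lambda/8$ and $1-\cos\theta\le\Lambda$. Also $\varepsilon\Lambda/2=\cos\theta_--\cos\theta\le\theta(\theta-\theta_-)$. Hence

$$\Lambda/4\le\theta_-^2\le\theta^2\le5\Lambda,\qquad\theta_-\ge\theta/5,\qquad\theta-\theta_-\ge\varepsilon\theta/10 . \tag{4.2}$$

In particular $s\theta^2\ge C_0/4$, so both $s\theta^2$ and $s\theta$ are as large as we wish.

For $m\in\mathbb Z$ put
$$\psi_m=\frac{2\pi m}s,\qquad\theta_{m,\pm}=\psi_m\pm\frac\pi{3s}.$$
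Let $\mathcal M$ be the set of those $m$ for which both $\theta_{m,+}$ and $\theta_{m,-}$ lie in $[\theta_-,\theta]$. It consists of $M\le s/2$ consecutive integers. For large $C_0$,

$$M\ge\varepsilon s\theta/100,\qquad M\theta\ge\varepsilon C_0/400 . \tag{4.3}$$

The second inequality will let us absorb errors of size $1/M$ into terms of size $\theta$.

For $l\in\mathbb Z$, let $\|l\|$ be the distance from $l$ to $s\mathbb Z$, and set
$$D(l)=\frac1M\sum_{m\in\mathcal M}\cos(l\psi_m).$$
The following elementary bounds are proved in Appendix A.2.

**Lemma 4.2.**

(i) *If $\|l\|>0$, then $|D(l)|\le s/(2M\|l\|)$.*

(ii) *If $\|l\|\ge1/\theta$, then $|D(l)|\le1-c$.*

(iii) *If $0<\|l\|<1/\theta$, then $\frac12\le\cos(l\psi_m)\le1-c\theta^2$ for every $m\in\mathcal M$.*

*Consequently $D(l)\ge-1+c$ for all $l$, and $D(l)\le1-c\theta^2$ whenever $\|l\|>0$.*

### 4.2. A separation estimate

Equip $\mathbb R^{\mathcal M}$ with the inner product $\langle w,w'\rangle=\frac2M\sum_mw_mw_m'$. Define
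$$w_k=(\sin(k\psi_m))_{m\in\mathcal M},\qquad W=\mathbb Z\cap[s/8,3s/8].$$
Then

$$\langle w_j,w_k\rangle=D(j-k)-D(j+k). \tag{4.4}$$

**Lemma 4.3.** *Let $j\in W$. Then $|w_j|=1+O(1/M)$, and for all $k\in\{0,\dots,s\}\setminus\{j\}$ and all $t\ge0$,*
$$|w_j-tw_k|\ge c\theta .$$

*Proof.* We have $\|2j\|\ge s/4$, so the first claim follows from (4.4) and Lemma 4.2(i). It also settles the second claim when $w_k=0$.

Otherwise let $\hat w_j$ and $\hat w_k$ be the corresponding unit vectors. The distance from $\hat w_j$ to the ray through $\hat w_k$ is at least $\frac12|\hat w_j-\hat w_k|$. So it suffices to prove $|\hat w_j-\hat w_k|\ge c\theta$.

*Case 1: $\|2k\|<s/8$.* Then $\|j\pm k\|\ge\frac12\|2j\pm2k\|\ge s/16$, so $\langle w_j,w_k\rangle=O(1/M)$. Since $w_k\ne0$, Lemma 4.2 gives $|w_k|^2=1-D(2k)\ge c\theta^2$. By (4.3),
$$\langle\hat w_j,\hat w_k\rangle\le C/(M\theta)\le1/2 .$$

In the remaining two cases $\|2k\|\ge s/8$, so $|w_k|=1+O(1/M)$. Moreover $\|j-k\|+\|j+k\|\ge\|2j\|\ge s/4$. Hence at least one of $D(j-k)$ and $D(j+k)$ is $O(1/M)$.

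*Case 2: $\|j-k\|\ge1/\theta$.* By Lemma 4.2, both $D(j-k)$ and $-D(j+k)$ are at most $1-c$. One of them is $O(1/M)$, so $\langle\hat w_j,\hat w_k\rangle\le1-c$ for large $C_0$.

*Case 3: $\|j-k\|<1/\theta$.* Since $1/\theta<s/8$, we have $\|j+k\|\ge s/8$ and $D(j+k)=O(1/M)$. Also $\|j-k\|>0$. Lemma 4.2(iii) gives

$$|w_j-w_k|^2=\frac2M\sum_m\big(1+\cos((j+k)\psi_m)\big)\big(1-\cos((j-k)\psi_m)\big)\ge c\theta^2\big(1+D(j+k)\big).$$

Therefore $|\hat w_j-\hat w_k|\ge c\theta-O(1/M)$, and (4.3) completes the proof. ∎

### 4.3. The prescribed stages

We work in the Euclidean space of vectors $v=(v_{m,\pm})_{m\in\mathcal M}$ with
$$|v|^2=\frac1M\sum_m(v_{m,+}^2+v_{m,-}^2).$$
Its dimension is $2M\le s$. Define

$$B=\operatorname{diag}(\cos\theta_{m,\pm}),\qquad A=\frac{\omega_0-B}{\omega_1h},\qquad u_j=(\cos(j\theta_{m,\pm}))_{m,\pm},\qquad z=u_0 .$$

By the choice of frequencies,

$$(1-\tfrac34\varepsilon)L\le A\le(1-\tfrac14\varepsilon)L . \tag{4.5}$$

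We also have $u_1=Bu_0$, $u_{j+1}=2Bu_j-u_{j-1}$ and $u_s=z/2$.

The linear map $\Pi v=\frac12(v_{m,-}-v_{m,+})_m$ takes values in $\mathbb R^{\mathcal M}$ and satisfies

$$|\Pi v|\le|v|,\qquad\Pi z=0,\qquad\Pi u_k=\sin\Big(\frac{\pi k}{3s}\Big)w_k . \tag{4.6}$$

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1/6]$ and $1$ on $[1/3,\infty)$. For a parameter $R$ with $0<R\le s\Lambda$, put

$$G_j=e^{R\chi(j/s)},\qquad\bar K_j=a_jz+b_jG_ju_j,\qquad\rho=a_s+\tfrac12b_se^R .$$

Then $\bar K_0=z$ and $\bar K_s=\rho z$. The pushes that produce these stages are $p_0=0$ and

$$p_j=-\frac{b_j}{2\omega_1h}\big(G_{j+1}u_{j+1}-2G_jBu_j+G_{j-1}u_{j-1}\big),\qquad1\le j\le s-1 . \tag{4.7}$$

**Lemma 4.4.** *We have $p_j=0$ for $j\notin W$, and for $j\in W$,*
$$|p_j|\le C\,\frac R{s\Lambda}\,L\,\theta\,b_jG_j .$$

*Proof.* By the recurrence for $u_j$, the bracket in (4.7) equals
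$$(G_{j+1}-G_j)(u_{j+1}-u_{j-1})+(G_{j+1}-2G_j+G_{j-1})u_{j-1}.$$
It vanishes unless $s/6-1<j<s/3+1$, and this range is contained in $W$ once $s\ge24$.

Since $R/s\le\Lambda\le3$, Taylor's formula gives
$$|G_{j+1}-G_j|\le C\frac RsG_j,\qquad|G_{j+1}-2G_j+G_{j-1}|\le C\frac Rs\Big(\frac Rs+\frac1s\Big)G_j .$$
By (4.2), $R/s+1/s\le C\theta$. Also $|u_{j-1}|\le\sqrt2$ and $|u_{j+1}-u_{j-1}|\le2\sqrt2\,\theta$. So the bracket has norm at most $C(R/s)\theta G_j$. Finally, $1/(\omega_1h)=L/\Lambda$. ∎

### 4.4. Construction of the potential

*Proof of Theorem 3.1(i).* Take $R=c_2s\Lambda$, where $c_2\in(0,1]$ is fixed in Step 2 and depends only on $\varepsilon$. By (HC), $\rho\ge\frac18e^{R-s\delta}$. By (4.1), taking $C_0$ large in terms of $c_2$ ensures

$$R\ge2(s\delta+\log8),\qquad\text{so that}\qquad\rho\ge e^{R/2}\ge2 . \tag{4.8}$$

Put $P_{n,k}=\rho^n\bar K_k$ for $n\ge0$ and $0\le k\le s-1$.

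*Step 1: the points are separated.* By (4.6), $\Pi P_{n,k}$ is a nonnegative multiple of $w_k$. For $j\in W$, the multiple is at least $\frac18\rho^nb_jG_j$.

We claim that there is $c_1>0$, depending only on $\varepsilon$, such that for $j\in W$ the point $P_{n,j}$ is at distance at least $3r_{n,j}$ from the origin and from every $P_{n',k}$ with $(n',k)\ne(n,j)$, where

$$r_{n,j}=c_1\theta\rho^nb_jG_j .$$

For the origin and for $k\ne j$, apply $\Pi$ and Lemma 4.3. For $k=j$, apply $\Pi$ and use $|\rho^n-\rho^{n'}|\ge\rho^n/2$.

It follows that the closed balls with centres $P_{n,j}$ and radii $r_{n,j}$, for $n\ge0$ and $j\in W$, are disjoint and avoid the origin. They form a locally finite family, since $r_{n,j}\to\infty$ as $n\to\infty$.

*Step 2: the function.* Fix a smooth function $\zeta$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1,\infty)$. Define

$$f(x)=\tfrac12\langle Ax,x\rangle+\sum_{n\ge0}\sum_{j\in W}\langle\rho^np_j,\,x-P_{n,j}\rangle\,\zeta\Big(\frac{|x-P_{n,j}|^2}{r_{n,j}^2}\Big). \tag{4.9}$$

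This function is smooth, and $\nabla f(0)=0$. The Hessian of the term $(n,j)$ has operator norm at most $C\rho^n|p_j|/r_{n,j}$, with $C$ independent of the dimension. By Lemma 4.4 this is at most $Cc_2L$.

Choose $c_2$ so that $Cc_2\le\varepsilon/4$. The balls are disjoint, so (4.5) shows that $f$ is admissible.

Let $r_*=\min_{j\in W}r_{0,j}$. For $k\notin W$, the point $P_{n,k}$ is at distance at least $2r_*$ from every ball. For $k\in W$, the cutoff equals one within distance $r_*/2$ of $P_{n,k}$. Thus, for all $n$ and $k$,

$$\nabla f(y)=Ay+\rho^np_k\qquad\text{whenever }|y-P_{n,k}|\le r_*/2 . \tag{4.10}$$

*Step 3: the orbit.* Start a step at $x=\rho^nz+e$ with $|e|\le r_*/2$. We show by induction on $k$ that

$$Y_k=\rho^nG_ku_k+T_k(B)e . \tag{4.11}$$

This holds for $k=0$ and $k=1$, because $\nabla f(x)=Ax$ and $G_0=G_1=1$.

Suppose it holds up to some $k\le s-1$. Then $K_k=P_{n,k}+(a_k+b_kT_k(B))e$, and by (2.3) the last term has norm at most $|e|$. So (4.10) applies and gives
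$$\nabla f(K_k)-a_k\nabla f(x)=b_kAY_k+\rho^np_k .$$
The recurrence (2.2) becomes
$$Y_{k+1}=2BY_k-Y_{k-1}-\frac{2\omega_1h}{b_k}\rho^np_k ,$$
and (4.7) yields (4.11) for $k+1$.

Taking $k=s$, we obtain

$$\Phi(\rho^nz+e)=\rho^{n+1}z+Qe,\qquad Q=a_s+b_sT_s(B),\qquad\|Q\|\le1 . \tag{4.12}$$

Hence $x_0=z+e$ gives $x_n=\rho^nz+Q^ne$. If also $|e|\le|z|/2$, then $|x_n|\ge\frac12\rho^n|z|$. The result follows from (4.8), together with the inequality $s\Lambda\ge hL/s$ from (2.4). ∎

*Proof of Theorem 3.1(ii).* Take $R=\log(2t_s)$, so that $\rho=1$. Then $R\le s\delta+\log2\le c_2s\Lambda$ by (4.8).

Keep only the index $n=0$ in Steps 1 and 2. The function (4.9) is again admissible, and it is quadratic outside finitely many balls. Step 3 gives $\Phi(z+e)=z+Qe$ for small $e$. Since $\|T_s(B)\|\le1$ and $\eta>0$,
$$\|Q\|\le a_s+b_s=1-b_s(t_s-1)<1 .$$
So $z$ is an asymptotically stable fixed point. ∎

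## 5. Stability of the first-order scheme

In this section the scheme is RKC1. Write

$$\tau=2\omega_1h,\qquad d_j=K_{j+1}-K_j,\qquad f_j=f(K_j),\qquad g_j=\nabla f(K_j),\qquad\sigma_j=\sinh\delta\,\tanh(j\delta).$$

Since $t_{j\pm1}/t_j=\omega_0\pm\sigma_j$, the recurrence (2.2) becomes

$$2\omega_0d_0=-\tau g_0,\qquad(\omega_0+\sigma_j)d_j-(\omega_0-\sigma_j)d_{j-1}=-\tau g_j\quad(1\le j\le s-1). \tag{5.1}$$

Note that $\tau L/2=\Lambda$, and that $e^{-\delta}\le\omega_0-\sigma_j\le1$ for $j\ge1$.

### 5.1. The one-stage energy estimate

Define the kinetic and total energies by
$$q_0=0,\qquad q_j=\tfrac12(\omega_0-\sigma_j)|d_{j-1}|^2\quad(j\ge1),\qquad H_j=\tau f_j+q_j .$$
Put $\varphi_0=\omega_0$ and $\varphi_j=2\sigma_j$ for $j\ge1$. The next estimate is a variable-coefficient form of the usual heavy-ball energy inequality; compare Ghadimi, Feyzmahdavian and Johansson (2015).

**Lemma 5.1.** *For $0\le j\le s-1$,*
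$$H_{j+1}-H_j\le(\Lambda-\varphi_j)|d_j|^2 .$$

*Proof.* For $j\ge1$, (2.1) and (5.1) give

$$\begin{aligned}\tau(f_{j+1}-f_j)&\le(\omega_0-\sigma_j)\langle d_{j-1},d_j\rangle-(\omega_0+\sigma_j-\Lambda)|d_j|^2\\&\le q_j+\big(\tfrac12(\omega_0-\sigma_j)-\omega_0-\sigma_j+\Lambda\big)|d_j|^2 .\end{aligned}$$

Now add $q_{j+1}\le\frac12(\omega_0-\sigma_j)|d_j|^2$, which holds because $\sigma_j$ is nondecreasing.

For $j=0$ we have $\tau(f_1-f_0)\le(\Lambda-2\omega_0)|d_0|^2$ and $q_1\le\frac12\omega_0|d_0|^2$. ∎

*Proof of Theorem 3.2(i).* We may assume $\inf f=0$. By (5.1) and (2.1),
$$|d_j|^2\le4q_j+2\tau^2|g_j|^2\le4q_j+8\Lambda\tau f_j\le(4+8\Lambda)H_j .$$
Lemma 5.1 then gives $H_{j+1}\le(1+4\Lambda+8\Lambda^2)H_j\le e^{4\Lambda}H_j$. Finally, $H_0=\tau f_0$ and $\tau f_s\le H_s$. ∎

### 5.2. Control of the first stages

Assume the hypothesis of Theorem 3.2(ii), and put
$$J=\min\{s,\lceil1/\delta\rceil\},\qquad\varphi_*=\sigma_s/1000 .$$
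By (2.4) and (2.5), $\Lambda\le\varphi_*/4$.

Either $J=s$ or $J\delta\ge1$, so $\tanh(J\delta)\ge\frac34\tanh(s\delta)$. Concavity of $\tanh$ therefore gives

$$\varphi_j\ge\tfrac32\min\{1,j/J\}\,\sigma_s\quad(j\ge1),\qquad\varphi_0\ge\sigma_s . \tag{5.2}$$

Let
$$\Delta=H_0-H_s,\qquad\Delta_+=\max\{\Delta,0\},\qquad S=\sum_{j=0}^{J-1}|d_j|^2 .$$
Since $\varphi_j\ge\Lambda$ for $j\ge J$, Lemma 5.1 implies

$$H_s-\Lambda S\le H_j\le H_0+\Lambda S,\qquad0\le j\le s . \tag{5.3}$$

The next lemma rests on a discrete virial identity. For a related use of convexity along Hamiltonian flows, see Wang et al. (2026).

**Lemma 5.2.** *If $J\ge400$ and $1\le i\le J/4$, then*
$$|d_{i-1}|^2\le192\,S/J+16\,\Delta_+ .$$

*Proof.* Here $\delta<1/(J-1)$. Hence $\sigma_j\le2/J$, $\omega_0\le2$ and $\Lambda\le1/(2J)$. Moreover $\frac14|d_{j-1}|^2\le q_j\le\frac12|d_{j-1}|^2$.

Choose an integer $l\in[J/2,J-1]$ with $|d_l|^2\le4S/J$. Take the inner product of (5.1) with $K_j-K_i$ and sum by parts over $i<j\le l$:

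$$\tau\sum_{j=i+1}^l\langle g_j,K_j-K_i\rangle=\omega_0\sum_{j=i}^{l-1}|d_j|^2-\omega_0\langle d_l,K_l-K_i\rangle-\sum_{j=i+1}^l\sigma_j\langle d_j+d_{j-1},K_j-K_i\rangle .$$

By Cauchy–Schwarz, $\sum_{j<J}|d_j|\le\sqrt{JS}$, and in particular $|K_j-K_i|\le\sqrt{JS}$. So the right side is at most $2S+4S+4S=10S$.

On the other hand, convexity and (5.3) give
$$\tau\langle g_j,K_j-K_i\rangle\ge\tau(f_j-f_i)\ge q_i-q_j-\Delta-2\Lambda S .$$
Sum this over $i<j\le l$, using $J/4\le l-i\le J$ and $\sum_jq_j\le S/2$. We obtain
$$\tfrac J4\,q_i\le10S+\tfrac12S+S+J\Delta_+\le12S+J\Delta_+ .$$
The claim follows from $|d_{i-1}|^2\le4q_i$. ∎

### 5.3. Convergence of the scheme

*Proof of Theorem 3.2(ii).* We first show that

$$\Delta\ge\tfrac15\varphi_*|d_0|^2 . \tag{5.4}$$

If $J<400$, then (5.2) gives $\varphi_j\ge\varphi_*$ for all $j$, and (5.4) follows from Lemma 5.1.

If $J\ge400$, put $I=\lfloor J/400\rfloor\ge J/800$. By (5.2), $\varphi_j\ge\varphi_*$ for $j\ge I$. By Lemma 5.2,
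$$\sum_{j<I}|d_j|^2\le\tfrac12S+\tfrac1{25}J\Delta_+ .$$
Summing Lemma 5.1 over $j$ therefore gives
$$\Delta\ge\varphi_*\sum_{I\le j<J}|d_j|^2-\Lambda S\ge\tfrac14\varphi_*S-\tfrac1{25}\varphi_*J\Delta_+ .$$
Since $\varphi_*J\le1/500$, this implies $\Delta\ge\varphi_*S/5$, and hence (5.4).

Now $\tau(f_0-f_s)\ge\Delta$ and $d_0=-\tau g_0/(2\omega_0)$. So the theorem holds with $\gamma=\varphi_*\tau/(20\omega_0^2)$.

Summing over the steps shows that $\nabla f(x_n)\to0$. For strongly convex $f$, this forces convergence to the minimizer. ∎

## 6. Consequences for optimization

### 6.1. Proof of Corollary 3.3

Let $C_0$ be the constant of Theorem 3.1 for $\varepsilon=1/2$.

*Proof of* (i). We show the following statement.

$$\text{If }hL\ge16C_0s,\text{ the scheme diverges on some }f\in\mathcal F_{L/32,\,L}. \tag{6.1}$$

If $hL\le16\beta$, apply Theorem 3.1 with $L/16$ in place of $L$.

If $hL>16\beta$, then $|\omega_0-\Lambda|\ge15\omega_0$. Since $T_s(y)/y$ is increasing on $[1,\infty)$, we get $|T_s(\omega_0-\Lambda)|\ge15t_s$. So one step on $f(x)=Lx^2/2$ multiplies $|x|$ by at least $15b_st_s-1>2$.

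This proves (6.1) and the upper bound on $\beta_{\rm nl}$. The lower bound is Theorem 3.2(ii).

*Proof of* (ii). Take $C\ge4$, so that $\kappa\ge4$ and $\kappa\eta\ge4$. The choice (3.1) then gives $(\kappa-1)\eta/2\le s^2\le2\kappa\eta$ and $\Lambda=\kappa\eta/s^2$. It follows that
$$\tfrac12\le\Lambda\le1+\omega_0,\qquad\sinh^2\delta=\omega_0^2-1\le\frac{4\kappa}{(\kappa-1)^2}\le\frac9\kappa .$$
By (2.4) and (2.5),
$$\frac{hL}s=\frac{\Lambda\tanh(s\delta)}{\sinh\delta}\ge\frac16\sqrt{\frac{\kappa\eta}{1+\eta}} .$$
If $C\ge36C_0^2$, Theorem 3.1(i) applies. It gives a function in $\mathcal F_{L/2,L}\subset\mathcal F_{\ell,L}$ on which $|x_n|\ge\frac12e^{cns}|z|$ for all $x_0$ near $z$.

*Proof of* (iii). By (6.1), we must have $hL<16C_0s$.

On $f(x)=\lambda x^2/2$, one step multiplies $x$ by $P(\lambda)=T_s(\omega_0-\omega_1h\lambda)/t_s$. This polynomial has $s$ positive zeros, with $P(0)=1$ and $P'(0)=-h$. Hence
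$$P(\lambda)=\prod_{i=1}^s(1-h_i\lambda),\qquad h_i>0,\qquad\sum_ih_i=h .$$

The function $t\mapsto\int_1^2\log|1-ty|\,dy$ is continuous on $(0,\infty)$. It is $O(t)$ near zero and tends to $+\infty$ as $t\to\infty$. So it is bounded below by $-C_1t$ for an absolute constant $C_1$.

The mean of $\log|P|$ over $[\ell,2\ell]$ is therefore at least $-C_1h\ell$. For some $\lambda\in[\ell,2\ell]$ we obtain
$$|P(\lambda)|\ge e^{-C_1h\ell}\ge e^{-16C_0C_1s/\kappa}. \qquad∎$$

### 6.2. Further remarks

**Remark 6.1 (Higher derivatives).** The function (4.9) has bounded third derivatives. Replacing it by $\lambda^2f(\cdot/\lambda)$ rescales the orbits and divides those derivatives by $\lambda$. A small global Lipschitz constant for the Hessian therefore does not restore global stability.

The Hessian of (4.9) varies on the scale of the distance between consecutive stages. Our results are worst-case statements, and they are compatible with the good behaviour reported in experiments.

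**Remark 6.2 (Scope).** We have not optimized the constants, and the dimension in Theorem 3.1 may grow with $s$. The step size and the number of stages are held fixed, so adaptive error control is not covered. The upper bound $\beta_{\rm nl}\le Cs$ holds for both RKC1 and RKC2. The matching lower bound is proved only for RKC1 with damping bounded away from zero.

## Appendix

### A.1. Motivating example

*Proof of Lemma 1.1.* The map $\Phi$ is positively homogeneous.

For $x=1$ we have $K_1=-\frac12$ and $f'(K_1)=-\frac14$, so $\Phi(1)=-\frac54$.

For $x=-1$ we have $K_1=-\frac14$ and $f'(K_1)=-\frac18$, so $\Phi(-1)=\frac78$.

Two steps therefore multiply $x$ by $\frac54\cdot\frac78=\frac{35}{32}$. ∎

### A.2. Bounds on the trigonometric sum

*Proof of Lemma 4.2.* Each $\cos(l\psi_m)$ is even and $s$-periodic in $l$, so we may assume $l=\|l\|$. Put $y=2\pi l/s\in(0,\pi]$ and $Z=\frac1M\sum_{m\in\mathcal M}e^{imy}$. Then $|D(l)|\le|Z|$.

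(i) Summing the geometric series gives $|Z|\le1/(M\sin(y/2))\le s/(2Ml)$.

(ii) If $l\ge s/M$, part (i) gives $|Z|\le1/2$. If $1/\theta\le l<s/M$, then (4.3) gives $\pi\varepsilon/50\le My<2\pi$. We use the identity
$$|Z|^2=1-\frac2{M^2}\sum_{m,m'\in\mathcal M}\sin^2\frac{(m-m')y}2 .$$
For $M\ge8$, at least $M^2/8$ ordered pairs satisfy $M/4\le|m-m'|\le M/2$. For these pairs, $|m-m'|y/2$ lies in $[\pi\varepsilon/400,\pi/2]$. Hence $|Z|^2\le1-\frac14\sin^2(\pi\varepsilon/400)$.

(iii) By (4.2), $l\psi_m\in[\theta/5,1]$ for every $m\in\mathcal M$, which gives both bounds.

The final assertions follow from (ii), (iii) and $\theta\le\pi$. ∎
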